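\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[only,bigsqcap]{stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Horn}{\ensuremath{\textit{DL-Lite}^{\mathcal H}_{\textit{horn}}}}
\newcommand{\Core}{\ensuremath{\textit{DL-Lite}_{\textit{core}}}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ALogTime}{\textsc{ALogTime}}
\newcommand{\On}{\mathcal O}
\newcommand{\Ab}{\mathcal A}
\newcommand{\Kb}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Aut}{\mathfrak B}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tp}{\mathsf{tp}}
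\newcommand{\rig}{^{\mathsf{rig}}}
\newcommand{\dia}{^{\Diamond}}
\newcommand{\now}{\mathsf{now}}

\title{Temporal Conjunctive Query Answering in Horn \textit{DL-Lite}:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temporal conjunctive queries (TCQs) apply negation and the operators of linear temporal logic to conjunctive queries. They are answered over a sequence of data sets under an ontology, in which some names may be rigid, that is, constant over time. Borgwardt and Thost showed that TCQ entailment in the logics from \Core{} to \Horn{} is \PSpace-complete in combined complexity and \ALogTime-complete in data complexity, even with rigid roles.

We give a short proof of this theorem. We add to the ontology one copy of each non-rigid name, meaning ``at some time''. The time points then interact only through a single set of facts, and each of them is checked by a classical query entailment test. Both upper bounds follow by running a B\"uchi automaton over the outcomes of these tests.
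\end{abstract}

\section{Introduction}

An ontology lets a query retrieve information that the data only implies. If the data is a sequence of snapshots, such information can pass from one snapshot to another. Suppose that a new pump is being installed by some company, which thereby becomes its supplier and its guarantor:
\[
\mathsf{New}\sqsubseteq\exists\mathsf{InstalledBy},\qquad
\mathsf{InstalledBy}\sqsubseteq\mathsf{Supplier},\qquad
\mathsf{InstalledBy}\sqsubseteq\mathsf{Guarantor}.
\]
The installation ends, but the other two relations are \emph{rigid}: they are the same at all times. Hence the \emph{temporal conjunctive query} (TCQ)
\begin{equation}\label{eq:pump}
\Diamond_P\,\mathsf{New}(p)\ \land\ \lnot\exists x.\big(\mathsf{Supplier}(p,x)\land\mathsf{Guarantor}(p,x)\big),
\end{equation}
where $\Diamond_P$ means ``at some past time'', is unsatisfiable. The reason is an unnamed object, required at one moment, that matches a query at another. Keeping track of such objects is the main difficulty in reasoning with TCQs over lightweight description logics. We show that this task can be left to a classical ontology.

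\subsection{Related Work}

TCQs are due to Baader, Borgwardt, and Lippmann~\cite{BBL13,BBL15}. Building on~\cite{BGL12}, they separate a propositional problem in linear temporal logic (LTL) from a description logic problem. In the latter, they instantiate the true conjunctive queries with fresh names and use one copy of the non-rigid vocabulary for each of possibly exponentially many propositional worlds. We use the same separation and instantiation.

The theorem that we reprove is due to Borgwardt and Thost~\cite{BT20}; earlier versions are in~\cite{BT15,Thost17}. We know of no shorter proof than theirs, which occupies Sections~3--6 and Appendices~B--D of~\cite{BT20}. It guesses four sets that are subject to six conditions. It captures unnamed objects by rigid witness queries and by an exponentially large tree-shaped ABox, and it verifies the conditions by merging canonical models. For data complexity, it compiles that ABox into a query rewriting with prototypes and filters, applies Gabbay's separation theorem, and constructs an alternating Turing machine.

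Queries without negation are treated in~\cite{BLT15,BKT19}, where \cite{BKT19} accounts for rigid names in $\textit{DL-Lite}_{\mathcal R}$ by adding assertions to the data. Another line of work puts temporal operators, including diamonds, into the ontology and studies first-order rewritability and $\textsc{NC}^1$ bounds~\cite{AKWZ13,AKK15,AKK22}. Our copies of names are an instance of the familiar device of abbreviating a modal formula by a fresh predicate.

\subsection{Contributions}

We prove the following result of~\cite{BT20} in full.

\begin{theorem}\label{thm:main}
For every logic between \Core{} and \Horn, TCQ entailment is \PSpace-complete in combined complexity and \ALogTime-complete in data complexity. The upper bounds hold with rigid concept and role names, and the lower bounds hold without rigid names.
\end{theorem}

The new ingredients are an ontology $\On\dia$ of polynomial size, which describes what an unnamed object from one time point looks like at another, and a model construction that needs only one kind of step. Table~\ref{tab:compare} shows what this removes. We keep several ideas from~\cite{BT20}: guessing polynomially many shared facts, computing most of them by a bounded iteration when the query is fixed, and the two lower bounds. No lemma of that paper is used. We import only standard results on atemporal queries, propositional LTL, and regular languages (Section~\ref{sec:tools}). The separate results of~\cite{BT20} on non-Horn logics are not considered here.

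\begin{table}[tb]
\centering\small
\caption{The ingredients of the two proofs.}\label{tab:compare}
\medskip
\begin{tabular}{lll}
\toprule
 & Proof in~\cite{BT20} & This proof\\
\midrule
Shared information & four sets, six conditions & one set, two conditions\\
Unnamed objects & witness queries, tree-shaped ABox & the ontology $\On\dia$\\
Negated queries & case analysis of matches & one homomorphism per time point\\
Rewriting & prototypes and filters & substitution into a classical rewriting\\
Temporal part & separation, alternating machine & a B\"uchi automaton\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:char} characterizes satisfiability. We derive the combined complexity in Section~\ref{sec:cc}. Section~\ref{sec:fo} expresses the characterization in first-order logic, which gives the data complexity in Section~\ref{sec:dc}.

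\section{Preliminaries}\label{sec:prelim}

\subsection{\textit{DL-Lite}}

A \emph{role} is a role name $P$ or its inverse $P^-$, with $(P^-)^-=P$. A \emph{basic concept} is a concept name or an expression $\exists R$, which denotes the domain of the role $R$. A \Horn{} \emph{ontology} $\On$ is a finite set of inclusions
\[
R\sqsubseteq S,\qquad B_1\sqcap\dots\sqcap B_k\sqsubseteq B,\qquad B_1\sqcap\dots\sqcap B_k\sqsubseteq\bot
\]
between roles and between basic concepts, where $k\ge0$ and the empty conjunction is $\top$. The logic \Core{} has no role inclusions and allows at most two basic concepts in an inclusion. A \emph{fact} has the form $B(a)$ or $R(a,b)$ for individual names $a,b$. We identify $R(a,b)$ with $R^-(b,a)$. An \emph{ABox} $\Ab$ is a finite set of facts and negated facts, and $\Ab^+$ is its set of facts. The semantics is the usual first-order one.

A \emph{conjunctive query} (CQ) is an existentially closed conjunction of concept and role atoms, which may contain individual names. A \emph{UCQ} is a disjunction of CQs. The empty UCQ is false, so $\langle\On,\Ab\rangle$ entails it iff $\langle\On,\Ab\rangle$ is inconsistent.

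\subsection{Temporal Conjunctive Queries}

Some concept and role names are declared \emph{rigid}, and the others are \emph{flexible}. A role, basic concept, or fact is rigid if its concept or role name is. We write $F\rig$ for the set of rigid facts in $F$.

A \emph{temporal knowledge base} is a pair $\Kb=\langle\On,(\Ab_t)_{0\le t\le n}\rangle$, and we put $\Ab_t=\emptyset$ for $t>n$. A \emph{model} of $\Kb$ is a sequence $(\I_t)_{t\ge0}$ of interpretations with $\I_t\models\langle\On,\Ab_t\rangle$ that have the same domain and agree on all individual names and rigid names.

A \emph{TCQ} $\Phi$ is built from CQs by the Boolean connectives and the LTL operators next, previous ($\bigcirc_P$, false at time $0$), until, and since. A CQ holds at time $t$ if $\I_t$ satisfies it. As usual, $\Diamond_F$, $\Diamond_P$, and $\Box_P$ abbreviate ``eventually'', ``once'', and ``always so far''. The TCQ $\Phi$ is \emph{satisfiable} w.r.t.\ $\Kb$ if it holds at time $n$ in some model of $\Kb$, and \emph{entailed} if it does so in all models. Entailment of $\Phi$ is thus unsatisfiability of $\lnot\Phi$. Since \PSpace{} and \ALogTime{} are closed under complement, it suffices to prove the upper bounds for satisfiability. For data complexity, $\On$ and $\Phi$ are fixed.

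We assume that all concept and role names of the input occur in $\On$, adding trivial inclusions if necessary. Roles, basic concepts, and facts range over these names unless marked otherwise.

The unique name assumption, made in~\cite{BT20}, does not affect any of these notions, and we drop it. To restore it in an interpretation $\I$, replace each element $d$ by copies $(d,k)$, $k\in\mathbb N$, let all predicates ignore the second component, and interpret the $k$-th individual name $a$ as $(a^\I,k)$. This preserves rigidity and the truth values of all inclusions, facts, and CQs.

\subsection{Reasoning Tools}\label{sec:tools}

We rely on three known results.

\begin{fact}[\cite{ACKZ09,BAC10}]\label{fact:dl}
Deciding $\langle\On,\Ab\rangle\models q$ for a \Horn{} ontology $\On$, an ABox $\Ab$, and a UCQ $q$ is in \textsc{NP}. For fixed $\On$ and $q$, there is a first-order sentence that holds in the relational structure storing $\Ab$ iff $\langle\On,\Ab\rangle\models q$.\footnote{Differences in syntax between the sources are immaterial. In ABoxes, $\exists R$ can be replaced by an equivalent fresh concept name. For the \textsc{NP} bound, a negated fact $\lnot\alpha$ can be replaced by a disjunct $\alpha$ of $q$, and $\top$ by a fresh concept name that subsumes each $\exists R$ and is asserted for every individual name of the input and one more.}
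\end{fact}

This also covers subsumption. For example, $\On\models B_1\sqcap B_2\sqsubseteq B$ iff $\langle\On,\{B_1(a),B_2(a)\}\rangle\models B(a)$.

\begin{fact}[\cite{LPZ85,VW94}]\label{fact:ltl}
For every propositional LTL formula $\psi$ with past operators, there is a B\"uchi automaton that accepts exactly the sequences satisfying $\psi$ at time $0$. Its states are strings of length polynomial in $|\psi|$. Given $\psi$, its initial states, accepting states, and transitions can be recognized in polynomial time.
\end{fact}

\begin{fact}[\cite{Bar89,BIS90}]\label{fact:nc}
The class \ALogTime, which equals uniform $\textsc{NC}^1$, is closed under Boolean operations and first-order reductions. It contains all regular languages, and some regular language is complete for it under such reductions.
\end{fact}

\section{Characterizing Satisfiability in \Horn}\label{sec:char}

Fix $\Kb$ and $\Phi$. We will guess the facts that may hold at some time, and then test each time point separately. This requires a closure operator on facts and an extension of the ontology.

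\subsection{Local Consequences}

\begin{definition}[Closure]
Let $F$ be a set of facts over a set $\Delta$ of individual names. The \emph{type} of $a\in\Delta$ in $F$ and the \emph{closure} of $F$ over $\Delta$ are
\begin{align*}
\tp_F(a)&=\{B\mid B(a)\in F\}\cup\{\exists R\mid R(a,b)\in F\text{ for some }b\},\\
\cl(F)&=\{S(a,b)\mid R(a,b)\in F,\ \On\models R\sqsubseteq S\}\cup
\{B(a)\mid a\in\Delta,\ \On\models\textstyle\bigsqcap\tp_F(a)\sqsubseteq B\}.
\end{align*}
The set $F$ is \emph{closed} if $\cl(F)=F$.
\end{definition}

The operator $\cl$ is monotone, and $F\subseteq\cl(F)$. The set $\cl(F)$ is closed, because $\On\models R\sqsubseteq S$ implies $\On\models\exists R\sqsubseteq\exists S$. Two more properties can be read off the definition.
\begin{description}
\item[Soundness.] Every model of $\On$ and $F$ satisfies $\cl(F)$.
\item[Locality.] Whether a fact that mentions $a$ belongs to $\cl(F)$ depends only on the facts of $F$ that mention $a$.
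\end{description}

\subsection{The Ontology $\On\dia$}

For each flexible concept or role name $X$, let $X\dia$ be a fresh name, read as ``$X$ at some time''. For rigid $X$, let $X\dia=X$. We extend this to roles, basic concepts, and sets of facts by replacing the names in them. In particular, $F\rig\subseteq F\dia$.

\begin{definition}[The ontology $\On\dia$]
With $X,Y$ ranging over pairs of basic concepts and pairs of roles, let
\[
\On\dia=\On\ \cup\ \{R\sqsubseteq R\dia\mid R\text{ a role}\}\ \cup\ \{X\dia\sqsubseteq Y\dia\mid\On\models X\sqsubseteq Y\}.
\]
\end{definition}

This is a \Horn{} ontology of polynomial size. Inclusions with a conjunction on the left are not copied, since the conjuncts might hold at different times.

\begin{example}
The query~\eqref{eq:pump} follows the pattern of an example in~\cite[Section~3.4]{BT20}. Here $\On\dia$ contains $\mathsf{New}\dia\sqsubseteq\exists\mathsf{InstalledBy}\dia$ and makes $\mathsf{InstalledBy}\dia$ a subrole of both $\mathsf{Supplier}$ and $\mathsf{Guarantor}$. So the single fact $\mathsf{New}\dia(p)$ classically entails the CQ that is negated in~\eqref{eq:pump}.
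\end{example}

\subsection{Summaries}

Let $\varphi_1,\dots,\varphi_m$ be the CQs in $\Phi$, renamed to have disjoint variables. Let $Q_j$ be the set of facts obtained from $\varphi_j$ by replacing each variable $x$ with a fresh individual name $a_x$. A \emph{world} is a set $w\subseteq\{1,\dots,m\}$, and $Q_w=\bigcup_{j\in w}Q_j$. Let $N_\Phi$ consist of the individual names in $Q_1,\dots,Q_m$, or of one arbitrary name if there are none. Let $N$ consist of $N_\Phi$ and the individual names in $\Kb$. Closures are taken over $N$ unless stated otherwise.

\begin{definition}[Summary]\label{def:fit}
A \emph{summary} is a set $H$ of facts over $N$. A world $w$ \emph{fits $H$ at time $t$} if
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{c1} $\cl(H\rig\cup\Ab_t^+\cup Q_w)\subseteq H$, and
\item\label{c2} $\langle\On\dia,\ H\dia\cup\Ab_t\cup Q_w\rangle\not\models\bigvee_{j\notin w}\varphi_j$.
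\end{enumerate}
\end{definition}

The first condition says that $H$ records what happens at time $t$. The second says that the contents of $H$ do not force a CQ outside $w$ to be true. A summary need not be minimal.

\begin{lemma}\label{lem:char}
The following are equivalent for every sequence $(w_t)_{t\ge0}$ of worlds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Kb$ has a model $(\I_t)_{t\ge0}$ with $w_t=\{j\mid\I_t\models\varphi_j\}$ for all $t$.
\item There is a summary $H$ such that $w_t$ fits $H$ at time $t$, for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\,\Rightarrow\,$(b). Expand each $\I_t$ by interpreting every name $X\dia$ as $\bigcup_sX^{\I_s}$. Unions commute with inverses and domains, so the same equation holds for roles and basic concepts $X$. Hence $\I_t\models\On\dia$.

For a map $\pi$ from the names $a_x$ to the domain, let $\I_t[\pi]$ be $\I_t$ with these names interpreted by $\pi$. Call $\pi$ \emph{good} if for every $j\in\bigcup_tw_t$ there is an $s$ with $\I_s[\pi]\models Q_j$. As the CQs share no variables, for each $t$ there is a good $\pi_t$ with $\I_t[\pi_t]\models Q_{w_t}$. Define
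\[
H=\{\alpha\text{ a fact over }N\mid\text{for every good $\pi$ there is an $s$ with }\I_s[\pi]\models\alpha\}.
\]
Then $\I_t[\pi]$ satisfies $H\dia$, and hence $H\rig$, for all $t$ and all good $\pi$. In particular, $\I_t[\pi_t]$ witnesses~\ref{c2}.

For~\ref{c1}, let $\alpha\in\cl(H\rig\cup\Ab_t^+\cup Q_{w_t})$ and let $\pi$ be good. By soundness, $\alpha$ holds in $\I_t[\pi_t]$. If $\alpha$ mentions no $a_x$, then it also holds in $\I_t[\pi]$. So suppose that $\alpha$ mentions $a_x$, where $x$ is a variable of $\varphi_j$. This name occurs neither in $\Ab_t$ nor in any $Q_i$ with $i\ne j$. If $j\notin w_t$, locality gives $\alpha\in\cl(H\rig)$, and $\alpha$ holds in every $\I_s[\pi]$. If $j\in w_t$, locality gives $\alpha\in\cl(H\rig\cup Q_j)$, and $\alpha$ holds in an $\I_s[\pi]$ that satisfies $Q_j$. Thus $\alpha\in H$.

\medskip
(b)$\,\Rightarrow\,$(a). For each $s\ge0$, use~\ref{c2} to choose a model $\J_s$ of $\langle\On\dia,H\dia\cup\Ab_s\cup Q_{w_s}\rangle$ that falsifies all $\varphi_j$ with $j\notin w_s$. The domains of these models are unrelated. We build growing sets $F_s$ of facts over a growing finite set $\Delta$ of names. Each time we add a name, we choose its value in every $\J_s$. We maintain two invariants:
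\begin{enumerate}[label=(I\arabic*),leftmargin=3em]
\item\label{i1} all $F_s$ are closed over $\Delta$ and contain the same rigid facts;
\item\label{i2} $\J_s\models F_s\cup F_r\dia$ for all $r,s\ge0$.
\end{enumerate}

\emph{Start.} Let $\Delta=N$ and $F_s=\cl(H\rig\cup\Ab_s^+\cup Q_{w_s})$. By~\ref{c1}, we have $H\rig\subseteq F_s\subseteq H$. This gives~\ref{i1} and, with soundness, \ref{i2}.

\emph{Step.} To \emph{treat} a fact $\exists R(u)\in F_t$, take a fresh name $v$. The closure of $\{R(u,v)\}$ over $\{u,v\}$ is
\[
E=\{S(u,v)\mid\On\models R\sqsubseteq S\}\cup\{B(u)\mid\On\models\exists R\sqsubseteq B\}\cup\{B(v)\mid\On\models\exists R^-\sqsubseteq B\}.
\]
Put $E_t=E$, and $E_s=E\rig$ for $s\ne t$. Add $v$ to $\Delta$ and replace each $F_s$ by $F_s'=\cl(F_s\cup E_s)$, the closure being over the new $\Delta$. We claim that
\begin{equation}\label{eq:sandwich}
F_s\cup E\rig\ \subseteq\ F_s'\ \subseteq\ F_s\cup E.
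\end{equation}
The first inclusion is clear. For the second, $F_t$ is closed and contains $\exists R(u)$, so it contains $B(u)$ for all $B\in\tp_E(u)$. The concepts in $\tp_{E\rig}(u)$ are among these and are rigid, so by~\ref{i1} the corresponding facts are in every $F_s$. Thus adding $E_s$ to $F_s$ changes neither the types of the old names nor the role facts between them. Every fact of $F_s'$ that does not mention $v$ therefore lies in $F_s$. By locality, every fact of $F_s'$ that mentions $v$ lies in the closure of $E_s$ over $\{u,v\}$, and hence in $E$. This proves~\eqref{eq:sandwich}. It follows that the rigid part of $F_s'$ is $F_s\rig\cup E\rig$, so~\ref{i1} is preserved.

By~\ref{i2}, we can interpret $v$ in $\J_t$ as an $R$-successor of $u$, and in every other $\J_s$ as an $R\dia$-successor of $u$. Since $R\sqsubseteq R\dia$ is in $\On\dia$, all $\J_s$ now satisfy $R\dia(u,v)$. By the inclusions $X\dia\sqsubseteq Y\dia$, they all satisfy $E\dia$, which contains $E\rig$. Moreover, $\J_t\models E$ by soundness. So $\J_s\models E_s$ for every $s$, and soundness gives $\J_s\models F_s'$. Finally, $\J_s\models(F_r')\dia$ for all $r$ by~\eqref{eq:sandwich}. Thus~\ref{i2} is preserved.

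\emph{Limit.} Only countably many triples $(R,u,t)$ with $\exists R(u)\in F_t$ arise, so we can schedule the steps to treat each of them. Let $\Delta$ and $F_s$ now denote the unions over all steps. Both invariants still hold. Let $\I_s$ have domain $\Delta$, interpret each name in $\Delta$ as itself, and interpret the concept and role names as listed in $F_s$. All other individual names denote one fixed element. A fact over $\Delta$ holds in $\I_s$ iff it belongs to $F_s$. For a fact $\exists R(u)$, one direction holds because $F_s$ is closed, and the other because the fact was treated.

By~\ref{i1}, the $\I_s$ agree on the rigid names and satisfy all inclusions of $\On$ without $\bot$. They also satisfy $\Ab_s^+$ and $Q_{w_s}$, and hence each $\varphi_j$ with $j\in w_s$. By~\ref{i2}, the map $a\mapsto a^{\J_s}$ is a homomorphism from $\I_s$ to $\J_s$ that respects the names in $N$. A violation in $\I_s$ of an inclusion with $\bot$, of a negated fact in $\Ab_s$, or of $\lnot\varphi_j$ with $j\notin w_s$ would therefore be a violation in $\J_s$. As there is none, $(\I_s)_{s\ge0}$ is the model required in~(a).
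\end{proof}

It remains to add the temporal operators. We regard $1,\dots,m$ as propositional variables and take one more, $\now$. Let $\Phi^{\mathrm{pa}}$ result from $\Phi$ by replacing each $\varphi_j$ with $j$, and let $\Aut$ be the automaton of Fact~\ref{fact:ltl} for $\Diamond_F(\now\land\Phi^{\mathrm{pa}})$. Let $L_t(H)$ be the set of worlds that fit $H$ at time $t$, with $\now$ added to each of them if $t=n$. Then $L_t(H)=L_{n+1}(H)$ for all $t>n$. The truth of $\Phi$ in a model depends only on which CQs hold when, so Lemma~\ref{lem:char} has the following consequence.

\begin{corollary}\label{cor:aut}
$\Phi$ is satisfiable w.r.t.\ $\Kb$ iff, for some summary $H$, the automaton $\Aut$ accepts a word in $L_0(H)\cdots L_n(H)\,L_{n+1}(H)^\omega$.
\end{corollary}

\section{Combined Complexity}\label{sec:cc}

\begin{theorem}\label{thm:cc}
TCQ entailment in \Horn{} with rigid concept and role names is in \PSpace. It is \PSpace-hard already in \Core{} without rigid names.
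\end{theorem}

\begin{proof}
A summary has polynomial size. By Fact~\ref{fact:dl}, we can compute $\On\dia$ and closures, and test~\ref{c1} and~\ref{c2}, in polynomial space. To decide satisfiability by Corollary~\ref{cor:aut}, guess $H$ and then guess a run of $\Aut$ one transition at a time, checking that the letter at position $t$ belongs to $L_t(H)$. We keep only the current state and $\min(t,n+1)$. At some position after $n$ where the state is accepting, store that state, and accept if it is reached again. This uses polynomial space, and the nondeterminism can be removed by Savitch's theorem~\cite{Sav70}.

For hardness, replace each variable $p$ of an LTL formula by a CQ $A_p(a)$. The formula is valid iff the result is entailed by a trivial ontology and one empty ABox, and LTL validity is \PSpace-hard~\cite{SC85}.
\end{proof}

\section{First-Order Rewriting of the Conditions}\label{sec:fo}

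Now let $\On$ and $\Phi$ be fixed. The input is an ordered two-sorted structure with objects $N$, time points $0,\dots,n+1$, and constants for $N_\Phi$. For each basic concept and role, it has two relations that list the positive and the negated facts together with their time points.

A summary is too large to be guessed in \ALogTime, but only its part over $N_\Phi$ has to be guessed. There are constantly many sets $G$ of facts over $N_\Phi$. For each of them, let $H_G$ be the least summary that contains $G$ and satisfies
\begin{equation}\label{eq:lfp}
\cl(H_G\rig\cup\Ab_t^+)\subseteq H_G\qquad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:small}
Suppose that $w_t$ fits $H$ at time $t$, for all $t$. Let $G$ be the set of facts in $H$ that are over $N_\Phi$. Then $w_t$ fits $H_G$ at time $t$, for all $t$.
\end{lemma}

\begin{proof}
By~\ref{c1}, $H$ has the property~\eqref{eq:lfp}. Hence $H_G\subseteq H$, and~\ref{c2} carries over to $H_G$. For~\ref{c1}, let $\alpha\in\cl(H_G\rig\cup\Ab_t^+\cup Q_{w_t})$. Then $\alpha\in H$ by monotonicity. If $\alpha$ is over $N_\Phi$, then $\alpha\in G\subseteq H_G$. Otherwise $\alpha$ mentions a name that does not occur in $Q_{w_t}$, and locality gives $\alpha\in\cl(H_G\rig\cup\Ab_t^+)\subseteq H_G$.
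\end{proof}

\begin{lemma}\label{lem:fo}
For every $G$ and every world $w$, there is a first-order formula with a free time variable $t$ that holds in the input structure iff $w$ fits $H_G$ at time $t$.
\end{lemma}

\begin{proof}
Call a set of facts \emph{definable} if it is given by one first-order formula for each basic concept and role, possibly with a time parameter. If $F$ is definable, then so is $\cl(F)$, because the subsumptions used in its definition form a fixed finite table. Hence each stage of the iteration
\[
H_0=G,\qquad H_{k+1}=H_k\cup\bigcup_{t\le n+1}\cl(H_k\rig\cup\Ab_t^+)
\]
is definable, and the limit is $H_G$.

Let $\rho$ be the number of roles and $\beta$ the number of basic concepts. On a given input, the role facts about a pair $(a,b)$ in $H_{k+1}$ are determined by those about $(a,b)$ in $H_k$. Once they fail to grow, they never grow again, so all role facts are present in $H_\rho$. From then on, the concept facts about $a$ in $H_{k+1}$ are determined by those about $a$ in $H_k$. They are therefore complete after $\beta$ more stages, and $H_G=H_{\rho+\beta}$ is definable.

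Condition~\ref{c1} is now an inclusion between definable sets. For~\ref{c2}, take the sentence of Fact~\ref{fact:dl} for $\On\dia$ and $\bigvee_{j\notin w}\varphi_j$, substitute the definition of $H_G\dia\cup\Ab_t\cup Q_w$ for its atoms, and negate it.
\end{proof}

\section{Data Complexity}\label{sec:dc}

Both bounds come from regular languages. The lower bound is the reduction of~\cite{BT20}, which adapts one from~\cite{AKK15}.

\begin{theorem}\label{thm:lb}
TCQ entailment in \Core{} without rigid names is \ALogTime-hard in data complexity.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:nc}, some deterministic finite automaton has an \ALogTime-hard language. Let $\delta$ be its transition function and $q_0$ its initial state. Take a trivial ontology and the TCQ
\[
\Big(\Box_P\bigwedge_{q,\sigma}\big(\bigcirc_P(B_q(a)\land A_\sigma(a))\to B_{\delta(q,\sigma)}(a)\big)\Big)\ \to\ \bigvee_{q\text{ final}}B_q(a).
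\]
Encode a word $\sigma_0\cdots\sigma_{n-1}$ by putting $A_{\sigma_t}(a)$ into $\Ab_t$ for $t<n$, and $B_{q_0}(a)$ into $\Ab_0$. This is a first-order reduction. Let $q_0,\dots,q_n$ be the run on the word. In every model that satisfies the premise at time $n$, induction shows that $B_{q_t}(a)$ holds at each time $t\le n$. So the TCQ is entailed if $q_n$ is final. Otherwise, the model in which only these facts and those of the ABoxes hold refutes it.
\end{proof}

\begin{theorem}\label{thm:dc}
TCQ entailment in \Horn{} with rigid concept and role names is in \ALogTime{} in data complexity.
\end{theorem}

\begin{proof}
The automaton $\Aut$ is fixed. Consider finite words whose symbols are sets of letters of $\Aut$. Let $\mathcal L$ contain the words $L_0\cdots L_nL$ such that $\Aut$ accepts some word in $L_0\cdots L_nL^\omega$. This language is regular. A nondeterministic finite automaton simulates $\Aut$, choosing one letter from each symbol it reads. It guesses which symbol $L$ is the last, and accepts if $\Aut$, started in the current state, accepts some word in $L^\omega$. The last test is a lookup in a fixed finite table.

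By Corollary~\ref{cor:aut} and Lemma~\ref{lem:small}, $\Phi$ is satisfiable w.r.t.\ $\Kb$ iff
\[
L_0(H_G)\cdots L_n(H_G)\,L_{n+1}(H_G)\in\mathcal L
\]
for one of the constantly many $G$. By Lemma~\ref{lem:fo}, each of these words is first-order definable from the input. The claim follows from Fact~\ref{fact:nc}.
\end{proof}

Theorems~\ref{thm:cc}, \ref{thm:lb}, and~\ref{thm:dc} together prove Theorem~\ref{thm:main}.

\section{Conclusions}

In Horn \textit{DL-Lite}, all that one time point needs to know about the others can be stated in the logic itself, by the ontology $\On\dia$ and one set of facts. For a fixed query and ontology, TCQ satisfiability is then a finite disjunction of regular properties of first-order definable words.

The argument depends on locality, which says that the consequences for an individual follow from the facts that mention it. This fails in $\mathcal{EL}$, where TCQ entailment with rigid roles is \textsc{co-NExpTime}-complete~\cite{BT15EL}. It would be interesting to know which other ontology languages admit a comparable summary of polynomial size.

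\end{document}
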